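# Sharp local asymptotics for the root cluster of a randomly coloured preferential attachment tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desmarais, Holmgren and Wagner proved that the rescaled size of the root cluster in a broadcasting induced colouring of a preferential attachment tree converges in distribution. They described the limit by a recursion for its moments. We determine the individual probabilities up to a factor $1+o(1)$, from the lower tail to clusters that fill almost the whole tree. The limit has a positive analytic density on $(0,\infty)$, and we find its exact asymptotics at $0$ and $\infty$. We also find the exact order of the error in the local limit theorem, and the exact scale at which that theorem fails in the upper tail.

## 1. Introduction

The tree $\mathcal T_n$ grows from a single root. Each new vertex chooses its parent $v$ with probability proportional to the *weight* $1+\alpha\deg^+(v)$. It keeps its parent's colour with probability $p$, in which case we call the new edge *open*. The root cluster $\mathcal C_n$ is the largest monochromatic subtree containing the root. Throughout,
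$$\alpha>0\quad\text{or}\quad \alpha=-1/d\ \ (d=2,3,\dots),\qquad 0<p<1,\qquad p+\alpha>0 .$$
Put
$$q=1-p,\quad \lambda=1+\alpha,\quad \theta=\frac1\lambda,\quad \beta=\frac{p+\alpha}{1+\alpha}=1-q\theta,\quad \kappa=\frac{\alpha pq}{(1+\alpha)(p+\alpha)} .$$
We count edges: let $K_n=|\mathcal C_{n+1}|-1$ and $P_{n,k}=\mathbb P(K_n=k)$.

### Previous results

The root cluster theorem of Desmarais, Holmgren and Wagner [DHW, Theorems 2.10 and 2.16] states that
$$K_n/n^\beta\xrightarrow{d}\mathcal C, \tag{1}$$
where $\mathbb P(\mathcal C>0)>0$ and the moments of $\mathcal C$ satisfy a nonlinear recursion. They solve the recursion for $\alpha=1$ and for $d=2$. This is the theorem we improve.

Baur [B] had earlier proved $L^2$ convergence for $\alpha\ge0$. Janson [J, Example 14.7] treats the cluster as a triangular Pólya urn with random replacements, for which he proves almost sure and moment convergence. He leaves the limit laws and convergence rates of general triangular urns open.

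Local limit theorems are known for balanced triangular urns with *deterministic* replacements and for related composition schemes [FDP, BKW]. Precise deviations are known for the Ewens–Pitman model [PZ]. These models have limits of Mittag-Leffler type. So does the case $\alpha=0$, whose generating function is elementary and which we omit. For $\alpha\neq0$, I know of no earlier local limit theorem or sharp deviation estimate for $K_n$.

### New results

Define
$$D_b(x)=pe^b+qx^\theta-x,\qquad D=D_0 .$$
Then $D>0$ on $[0,1)$, $D(1)=0$ and $D'(1)=-\beta$. If $\alpha<0$, let $v_*>1$ be the other zero of the convex function $D$. If $\alpha>0$, let $v_*=\infty$. Set
$$\omega(v)=\frac\beta p(1-v)\exp\int_v^1\Big(\frac{\beta}{D(x)}-\frac1{1-x}\Big)dx,\qquad R=\omega(0).$$
Since $\omega'=-\beta\omega/D$, the function $\omega$ is a decreasing analytic bijection from $(0,v_*)$ onto $(-\infty,R)$.

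The upper tail is described by the following functions of $b>0$:
$$\zeta_b=\exp\Big(-\int_0^1\frac{dx}{D_b(x)}\Big),\qquad \rho_b=1-\zeta_b,\qquad \Lambda(b)=-\log\rho_b .$$
We set $\zeta_0=0$ and $\rho_0=1$. The lower tail is described by two positive constants $\gamma$ and $c_0$:

- If $\alpha>0$, then $\gamma=1/\beta$ and $c_0=q\theta L/\Gamma(\gamma)$, where $L=\lim_{v\to\infty}|\omega(v)|^{\gamma}/v$.
- If $\alpha<0$, then $\gamma=D'(v_*)/\beta$ and $c_0=\dfrac{\Gamma(\theta)L}{\Gamma(\gamma)\Gamma(\theta-\beta\gamma)}$, where $L=\lim_{v\uparrow v_*}(v^{-\theta}-v_*^{-\theta})|\omega(v)|^\gamma$.

**Theorem 1 (the limit law).**

(a) Let $Y$ be a Gamma$(\theta,1)$ variable independent of $\mathcal C$, and let $W=\mathcal CY^\beta$. Then $\mathbb Ee^{\omega(v)W}=v^{-\theta}$ for $0<v<v_*$. Consequently $\mathbb P(\mathcal C=0)=v_*^{-\theta}$, and
$$\mathbb E\,\mathcal C^s=\frac{\Gamma(1+\theta)}{\Gamma(1-s)\Gamma(\theta+\beta s)}\int_1^{v_*}|\omega(v)|^{-s}v^{-\theta-1}dv\qquad(0<s<1).$$

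(b) On $(0,\infty)$, $\mathcal C$ has a strictly positive real-analytic density $f$, given by (13) below.

(c) As $x\to0$, $f(x)\sim c_0x^{\gamma-1}$. As $x\to\infty$,
$$f(x)\sim f_\infty(x):=\frac{p^{-\theta}\beta R}{\sqrt{2\pi(1-\beta)}}\,(\beta Rx)^{\frac{2\beta-1}{2(1-\beta)}}\exp\Big(-\frac{1-\beta}{\beta}(\beta Rx)^{\frac1{1-\beta}}\Big).$$

Part (a) is essentially the integrated form of the separable differential equations in [DHW, Section 4]. The substance lies in (b), (c) and the next theorem.

Call a sequence $k=k(n)$ *admissible* if $k\to\infty$ when $\alpha>0$, and if $k/\log n\to\infty$ when $\alpha<0$.

**Theorem 2 (point probabilities).** Let $n\to\infty$ and $x=k/n^\beta$.

(a) If $k$ is admissible and $x\to0$, then $P_{n,k}\sim c_0\,n^{-\beta}x^{\gamma-1}$.

(b) Uniformly for $x$ in compact subsets of $(0,\infty)$,
$$n^\beta P_{n,k}=f(x)+\kappa\,\frac{\log n}{n^\beta}\,\big(xf(x)\big)''+O(n^{-\beta}).$$

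(c) We have $\Lambda''>0$, and $\Lambda'$ maps $(0,\infty)$ onto $(0,1)$. If $x\to\infty$ and $n-k\to\infty$, and $b$ is defined by $\Lambda'(b)=k/n$, then
$$P_{n,k}\sim\frac{(pe^b\rho_b)^{-\theta}}{\sqrt{2\pi n\Lambda''(b)}}\;e^{n\Lambda(b)-kb}.$$

Thus, for $\alpha>0$, we obtain the asymptotics of $P_{n,k}$ whenever $k\to\infty$ and $n-k\to\infty$. Since $f$ is integrable and nonzero, $(xf)''\not\equiv0$. The error in the local limit theorem therefore has exact order $n^{-\beta}\log n$.

**Corollary 3 (range of the local limit theorem).** Let $k=o(n)$ be admissible. Then
$$P_{n,k}\sim n^{-\beta}f(k/n^\beta)\quad\Longleftrightarrow\quad k=o\Big(n^{\frac{2\beta}{1+\beta}}(\log n)^{-\frac{1-\beta}{1+\beta}}\Big).$$

**Method.** We use (1) and the differential equation for the generating function from [DHW]. Solving urn equations by quadrature goes back to [FGP, FDP]. A quadrature also underlies the tail estimates for the elephant random walk in [GLRS]. The Hankel contour and saddle point techniques are standard [FS]. The main new step is Lemma 4, which continues the generating function beyond its domain of convergence in both variables, uniformly over all scales.

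The letters $M$ and $\eta$ denote large and small positive constants that may change from line to line.

## 2. The generating function

Let $g_n=\Gamma(n+\theta)/(\Gamma(\theta)n!)$ and
$$F(z,u)=\sum_{n,k}g_nP_{n,k}z^nu^k,\qquad G(z)=F(z,1)=(1-z)^{-\theta}.$$
We always write $\zeta=1-z$.

A given increasing tree with $n$ edges has probability $\prod_v\prod_{0\le j<\deg^+(v)}(1+\alpha j)\big/(\lambda^nn!\,g_n)$. Decomposing at the root, with $H=\theta\int_0^z(puF+qG)$, gives
$$F=\sum_{m\ge0}\frac{H^m}{m!}\prod_{0\le j<m}(1+\alpha j)=(1-\alpha H)^{-1/\alpha}.$$
Hence
$$\lambda F_z=F^\lambda(puF+qG),\qquad F(0,u)=1. \tag{2}$$

### Continuation and comparison

Use the unknown $\log F$ if $\alpha>0$, and $F^{1/d}$ if $\alpha=-1/d$. The right side of (2) then becomes entire in the unknown and in $u$. The solution continues along a segment $[0,z]$ avoiding $1$ as long as $|F|$ stays bounded.

Let $\Omega$ be the set of $(z,u)$ for which this continuation exists. It is open, and $F$ is holomorphic on it. The usual comparison theorem for scalar differential inequalities gives the following.

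**Comparison principle.** Suppose that $\Phi>0$ is absolutely continuous on $[r_1,r_2]$, that $|F(r_1e^{i\varphi},u)|\le\Phi(r_1)$, and that
$$\lambda\Phi'\ge\Phi^\lambda\big(p|u|\Phi+q|G(re^{i\varphi})|\big)\quad\text{a.e.} \tag{3}$$
If the segment avoids $1$, then $F$ continues to $r_2e^{i\varphi}$, and $|F(re^{i\varphi},u)|\le\Phi(r)$ on $[r_1,r_2]$.

Because $p+\alpha>0$, we also have
$$\chi^\alpha(p\chi+q)<1\quad\text{for all }\chi<1\text{ sufficiently close to }1. \tag{4}$$

### Quadrature

Write $u=e^c$ and $F=(\zeta v)^{-\theta}$. Then (2) becomes
$$\zeta\,\frac{dv}{d\zeta}=D_c(v),\qquad v=1\text{ at }\zeta=1. \tag{5}$$
For $c=b>0$, $v$ decreases to $0$ as $\zeta$ decreases to $\zeta_b$. By Pringsheim's theorem, $F(\cdot,e^b)$ has radius of convergence $\rho_b$. Since $-(F^{-\lambda})_z\ge p$ on $[0,\rho_b)$,
$$G(r)\le F(r,e^b)\le\big(p(\rho_b-r)\big)^{-\theta}\qquad(b\ge0,\ 0\le r<\rho_b). \tag{6}$$

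For small complex $c$, $D_c$ has a simple zero $x_c=1+pc/\beta+O(c^2)$, and
$$\beta_c:=-D_c'(x_c)=\beta+\kappa c+O(c^2).$$
Define
$$\omega_c(v)=\frac{c\,(x_c-v)}{x_c-1}\exp\int_v^1\Big(\frac{\beta_c}{D_c(x)}-\frac1{x_c-x}\Big)dx .$$
The singularities at $c=0$ and $x=x_c$ are removable. We have $\omega_0=\omega$, $\omega_c(1)=c$ and $\omega_c'/\omega_c=-\beta_c/D_c$. So (5) integrates to
$$\omega_c(v)=c\,\zeta^{-\beta_c}. \tag{7}$$

Taking $v=0$ gives $\zeta_c=(c/\omega_c(0))^{1/\beta_c}$, first for small $c>0$ and then by analytic continuation. Here $\omega_c(0)$ is holomorphic at $c=0$. With $\Lambda_0(c)=(c/R)^{1/\beta}$, it follows that
$$\Lambda(c)=\Lambda_0(c)\Big(1+\frac{\kappa}{\beta^2}\,c\log\frac1c+O(|c|)\Big)\qquad(c\to0,\ |\arg c|\le\pi/4). \tag{8}$$
The same expansion holds for $\zeta_c$.

By Cauchy's estimates, $\Lambda^{(j)}(b)\sim\Lambda_0^{(j)}(b)$ for $j=0,1,2$ as $b\downarrow0$. On any bounded interval $0<b\le\bar b$ we have $\zeta_b\asymp b^{1/\beta}$. There, $\zeta_c$ and $\Lambda(c)$ are holomorphic and $O(\zeta_b)$ on discs $|c-b|\le\eta b$.

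### The scaling function

For $(w,c)$ near $(0,0)$, define $\psi(w,c)=(\omega_c^{-1}(w))^{-\theta}$, and write $\psi(w)=\psi(w,0)$. This function is holomorphic and satisfies
$$\lambda\beta_c\,w\,\psi_w=\psi\,(pe^c\psi^\lambda+q\psi^\alpha-1). \tag{9}$$
By (7) and analytic continuation, for small $c$,
$$y(\zeta,c):=\zeta^\theta F(1-\zeta,e^c)=\psi(c\zeta^{-\beta_c},c), \tag{10}$$
provided $\psi(\cdot,c)$ continues along the image of the segment $[1,\zeta]$ under $t\mapsto ct^{-\beta_c}$.

**Proof of Theorem 1(a).** Let $N$ be independent of the trees, with $\mathbb P(N=n)=t^\theta g_n(1-t)^n$. Then $tN\to Y$ in distribution as $t\downarrow0$. Using (1),
$$t^\theta F\big((1-t)e^{i\varphi},e^c\big)=\mathbb Ee^{i\varphi N+cK_N},\qquad (tN,t^\beta K_N)\xrightarrow{d}(Y,W). \tag{11}$$
Take $\varphi=0$ and $c=wt^\beta$, with $w<0$ small. Since $t^{\beta-\beta_c}\to1$, (10) gives $\psi(w)=\mathbb Ee^{wW}$.

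The function $(\omega^{-1})^{-\theta}$ is analytic on $(-\infty,R)$, whereas the Laplace transform of a positive measure is singular at its abscissa of convergence. So the identity holds for all $w<R$. Letting $w\to-\infty$ gives the atom at $0$.

For the moments, take expectations in $\Gamma(1-s)W^s=\int_0^\infty t^{-s}We^{-tW}dt$ and substitute $t=|\omega(v)|$. Then divide by $\mathbb EY^{\beta s}=\Gamma(\theta+\beta s)/\Gamma(\theta)$. ∎

## 3. Uniform analytic continuation

**Lemma 4.** Fix $\bar b,\varepsilon>0$. There are $\delta,M>0$ with the following property. Let $0\le b\le\bar b$, $c=h+i\vartheta$ and $z=re^{i\varphi}\ne1$, with $|\vartheta|,|\varphi|\le\pi$. Put
$$s=\zeta_b+|\varphi|,\qquad \sigma=|\varphi|+|c-b|^{1/\beta}.$$
Suppose that $\sigma>0$ and
$$\sigma\ge\varepsilon\zeta_b,\qquad -1\le h\le b+\delta(b+|\vartheta|),\qquad 0\le r\le\rho_b+\delta s .$$
Then $(z,e^c)\in\Omega$ and $|F(z,e^c)|\le M|1-z|^{-\theta}$. If $\alpha>0$ and $b=0$, then also $|F(z,e^c)|\le M\sigma^{-\theta}$.

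**Proof.** The hypotheses give $s=O(\sigma)$ and $(b+|\vartheta|)^{1/\beta}=O(\sigma)$. Fix $a>0$ so small that
$$r_1:=\rho_b-a\sigma\ge\rho_{\bar b}/2$$
for all permitted parameters with $\delta\le1$.

Let $h_1=b+\delta(b+|\vartheta|)$. Since $d\zeta_h/dh=O(h^{1/\beta-1})$ on bounded intervals, $\rho_b-\rho_{h_1}=O(\delta\sigma)$. So for small $\delta$ and $r\le r_1$, the series converges and (6) gives $|F|\le(p(\rho_b-r)/2)^{-\theta}$. Also $|1-z|\le\rho_b-r+s=O(\rho_b-r)$. This proves both bounds for $r\le r_1$.

*Step 1: a strict gain at $r_1$.* We claim that there is $\chi<1$ such that, for all sufficiently small $\delta$,
$$|F(r_1e^{i\varphi},e^c)|\le\chi^2F(r_1,e^b).$$
Otherwise there is a convergent sequence of parameters with $\delta\to0$ along which $|F(r_1e^{i\varphi},e^c)|/F(r_1,e^b)$ has lower limit at least $1$.

Suppose first that $\sigma$ has a positive limit. At the limit point, $0<r_1<\rho_b$, $h\le b$ and $(\varphi,c)\ne(0,b)$. The monomials $1$, $z$ and $zu$ have positive coefficients in $F$. Hence the limiting ratio is less than $1$, a contradiction.

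Suppose next that $\sigma\to0$. Put $t=1-r_1=\zeta_b+a\sigma\asymp\sigma$. Along a subsequence,
$$(\varphi/t,\ b/t^\beta,\ c/t^\beta)\to(\varphi',b',c'),\qquad \operatorname{Re}c'\le b',\qquad(\varphi',c')\ne(0,b').$$
Since $\zeta_b/t\le1/(1+a\varepsilon)$, (8) gives $b'<R$. For $b''\in(b',R)$, (6) and (8) show that $\mathbb E\exp(b''t^\beta K_N)$ stays bounded. This gives uniform integrability in (11), so the ratio tends to
$$\big|\mathbb Ee^{i\varphi'Y+c'W}\big|\big/\mathbb Ee^{b'W}.$$
If $\operatorname{Re}c'<b'$, this is less than $1$. If $\operatorname{Re}c'=b'$, then $(\varphi',\operatorname{Im}c')\ne(0,0)$. Given $\mathcal C>0$, the variable $\varphi'Y+(\operatorname{Im}c')\,\mathcal CY^\beta$ is then atomless, so the ratio is again less than $1$. This proves the claim. Increase $\chi$ if necessary so that (4) holds.

*Step 2: continuation past $\rho_b$.* Put $\tau=2\delta s$ and
$$\Phi(r)=\chi F(r-\tau,e^b),\qquad r_1\le r\le\rho_b+\delta s.$$
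(If $s=0$, only $r<1$ is needed.) By (2) and (6), $\partial_r\log F(r,e^b)\le M/(\rho_b-r)$. Hence $F(r_1-\tau,e^b)\ge(1-O(\delta))F(r_1,e^b)$. By Step 1, $\Phi(r_1)\ge|F(r_1e^{i\varphi},e^c)|$ for small $\delta$.

We have $|1-z|\ge|\varphi|/\pi$ and $|1-z|\ge1-r\ge\zeta_b-\delta s$. Thus $(1+\pi)|1-z|\ge(1-\delta)s$, and therefore
$$|G(z)|\le(1+O(\delta))\,G(r-\tau).$$
Also $|e^c|\le(1+O(\delta))e^b$.

Write $X=e^bF(r-\tau,e^b)$ and $Z=G(r-\tau)$, so that $X\ge Z$. The right side of (3) divided by the left side is at most
$$(1+O(\delta))\,\chi^\alpha\,\frac{p\chi X+qZ}{pX+qZ}\le(1+O(\delta))\,\chi^\alpha(p\chi+q).$$
By (4), this is less than $1$ for small $\delta$. The comparison principle and (6) give
$$|F(z,e^c)|\le\big(p(\rho_b+2\delta s-r)\big)^{-\theta}.$$
The first bound follows, because $\rho_b+2\delta s-r\ge\max(\delta s,|\rho_b-r|)$ and $|1-z|\le|\rho_b-r|+s$.

*Step 3: the case $\alpha>0$, $b=0$.* Now $\theta<1$. Let $v_1=\chi^{-\lambda}>1$, and fix $b_1>0$ such that $D_{b_1}<0$ on $[v_1,\infty)$. Solve
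$$U'(x)=pe^{b_1}+q\,(U(x)/|x|)^\theta,\qquad U(1)=v_1,$$
in the direction of decreasing $x$. For $x>0$, the function $v=U/x$ satisfies $xv'=D_{b_1}(v)$, so $v\to\infty$ as $x\downarrow0$. Moreover,
$$\log U=\log v_1+\int_{v_1}^v\Big(\frac1{D_{b_1}(t)}+\frac1t\Big)dt .$$
The integrand is $O(t^{\theta-2})$, so $U(0+)>0$. Since $|x|^{-\theta}$ is integrable, $U$ extends as a positive solution to some interval $[-x_0,1]$ with $x_0>0$.

If $\delta\pi\le b_1$, the function
$$\Phi(r)=\Big(a\sigma\,U\Big(\frac{1-r}{a\sigma}\Big)\Big)^{-\theta}$$
satisfies (3). It dominates $|F|$ at $r_1$ by Step 1. If also $\delta\le ax_0$, it is defined and $O(\sigma^{-\theta})$ up to $r=1+\delta s$. ∎

## 4. The central range

Apply Lemma 4 with $b=0$, and fix a sufficiently small $\delta_0>0$. Let
$$S=\{\xi\neq0:|\arg\xi|<\pi/2+3\delta_0\}.$$
Then $y(\zeta,c)$ is holomorphic and bounded when $\zeta$ and $-c$ lie in $S$ and have modulus less than $\delta_0$.

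Let $\mathcal H=\{1+i\tau-|\tau|\tan\delta_0:\tau\in\mathbb R\}$, oriented upwards. For any $\nu\ge1$,
$$g_nP_{n,k}=\frac1{(2\pi i)^2n\nu}\iint F(e^{-A/n},e^{-B/\nu})\,e^{A+Bk/\nu}\,dA\,dB, \tag{12}$$
where $A,B\in\mathcal H$, $|\operatorname{Im}A|\le\pi n$ and $|\operatorname{Im}B|\le\pi\nu$. Indeed, Lemma 4 justifies Cauchy's formula in $z$ for each $B$, and the result is a polynomial in $u$. On these contours $|\zeta|\asymp|A|/n$ and $|F|\le M|\zeta|^{-\theta}$.

**Lemma 5.** Let $\Sigma=\{w\ne0:|\arg(-w)|<(1+\beta)(\pi/2+2\delta_0)\}$. For some $\eta>0$, $\psi(w,c)$ extends to a bounded holomorphic function on $\Sigma\times\{|c|<\eta\}$.

**Proof.** Let $\zeta\to0$ along a ray of $S$ with argument $\phi$. The functions $w\mapsto y(\zeta,w\zeta^\beta)$ are uniformly bounded on domains that exhaust the sector
$$|\arg(-w)+\beta\phi|<\pi/2+3\delta_0 .$$
By (10), they converge to $\psi(w)$ for small $w$. Vitali's theorem extends $\psi$ to this sector. Varying $\phi$ gives a bounded extension to $|\arg(-w)|<(1+\beta)(\pi/2+3\delta_0)$.

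Along the negative axis, $\psi(w)\to v_*^{-\theta}<1$ as $w\to-\infty$. By Montel's theorem on bounded functions in a sector, the same limit holds uniformly in $\overline\Sigma$. Choose $\chi\in(v_*^{-\theta},1)$ satisfying (4). Then choose $w_0$ such that $|\psi|<\chi$ on the arc $|w|=w_0$ of $\overline\Sigma$.

Solve (9) along rays, with unknown $\log\psi$ or $\psi^{1/d}$ as before. By holomorphic dependence on parameters, for small $c$ the solution reaches this arc and still satisfies $|\psi|<\chi$ there. Whenever $|\psi|=\chi$, (9) gives
$$\frac{d\log|\psi|}{d\log|w|}\le\frac{\chi^\alpha(p\chi+q)-1}{\lambda\beta}+O(|c|)<0 .$$
So the solution exists and satisfies $|\psi|\le\chi$ on the rest of each ray. ∎

Define
$$f(x)=\frac{\Gamma(\theta)}{(2\pi i)^2}\int_{\mathcal H}\int_{\mathcal H}e^{A+xB}A^{-\theta}\,\psi(-BA^{-\beta})\,dA\,dB. \tag{13}$$
The integrand decays exponentially, also for complex $x$ near the positive axis. Hence $f$ is analytic on $(0,\infty)$.

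**Proof of Theorem 2(b).** Take $\nu=n^\beta$ in (12). Restricting the integral to $|A|,|B|\le\log^2n$ changes $P_{n,k}$ by less than any power of $n$. On the remaining region put
$$c=-B/\nu,\qquad w=-BA^{-\beta},\qquad E=(|A|+|B|)^2/\nu .$$
Here $\zeta=(A/n)(1+O(|A|/n))$ and $c\log n\to0$. Therefore (10) applies, with the curve lying in $\Sigma$, and
$$c\zeta^{-\beta_c}=w\exp\big(\kappa c\log n+O(E)\big).$$
By Lemma 5 and Cauchy's estimates, the derivatives of $\psi$ in $\log(-w)$ and $c$ are bounded on smaller sectors. Since $(c\log n)^2=O(E)$,
$$y(\zeta,c)=\psi(w)-\kappa\,\frac{\log n}{\nu}\,B^2\,\partial_B\psi(-BA^{-\beta})+O(E).$$

Insert this in (12) and use $g_n=n^{\theta-1}(1+O(1/n))/\Gamma(\theta)$. In $\nu P_{n,k}$, the first term contributes $f(x)$ and the errors contribute $O(1/\nu)$. Integration by parts gives
$$-\int_{\mathcal H}e^{xB}B^2\,\partial_B\psi\,dB=\partial_x^2\Big(x\int_{\mathcal H}e^{xB}\psi\,dB\Big),$$
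which identifies the second term. ∎

**Proof of Theorem 1(b).** Summing Theorem 2(b) over $x_1n^\beta\le k\le x_2n^\beta$ shows that $f$ is the density of $\mathcal C$ on $(0,\infty)$. It remains to prove that $f>0$.

First recall why (1) holds almost surely. The total weight $X_n$ of $\mathcal C_{n+1}$ satisfies
$$\mathbb E[X_{n+1}\mid\mathcal F_n]=X_n\Big(1+\frac{p+\alpha}{1+\lambda n}\Big).$$
By martingale convergence, $X_n/n^\beta$ converges almost surely. The conditional probability that $K_n$ increases is $pX_n/(1+\lambda n)$. Lévy's extension of the Borel–Cantelli lemma then shows that $K_n/n^\beta$ converges almost surely.

Cut the first edge. The root part starts with weight $\lambda$ and the other part with weight $1$. Each arrival adds $\lambda$ to the weight of its part, so the parts form a classical Pólya urn. The fraction of arrivals in the root part tends to a Beta$(1,\theta)$ variable $Q$. The evolution inside each part, indexed by its own arrivals, is independent of the urn. Thus, given that the first edge is closed, $\mathcal C=Q^\beta\mathcal C'$ with $\mathcal C'$ independent of $Q$.

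Cut the edge to the root's second child in the same way. When this edge is open, $\mathcal C'\ge(Q')^\beta\mathcal C''$, where $Q'>0$ almost surely and $\mathcal C''$ is an independent copy of $\mathcal C$. The variable $\mathcal C$ is unbounded, since $\beta<1$ and $\mathbb Ee^{RW}=\infty$. Hence $\mathcal C'$ is unbounded.

As $Q$ has a positive continuous density on $(0,1)$, the density of $Q^\beta\mathcal C'$ is bounded away from $0$ on each compact subset of $(0,\infty)$. Since $q>0$ and $f$ is continuous, $f>0$. ∎

## 5. The lower range: proof of Theorem 2(a)

Take $\nu=k$ in (12), so that $c=-B/k$. We use Hankel's formula
$$\frac1{2\pi i}\int_{\mathcal H}e^AA^{-s}dA=\frac1{\Gamma(s)}.$$

**The case $\alpha>0$.** Formula (12) also holds with $F$ replaced by $zF_z$ and $g_n$ by $ng_n$. By (2) and the two bounds of Lemma 4,
$$|F_z|\le M|c|^{-1/\beta}|\zeta|^{-\theta}. \tag{14}$$

Fix real $A,B>0$. Since $k=o(n^\beta)$, (7) gives $|\omega_c(v)|^{1/\beta_c}=|c|^{1/\beta_c}/\zeta\to\infty$. Hence $v\to\infty$.

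The logarithmic derivative of $|\omega_c(v)|^{1/\beta_c}/v$ is $-1/D_c(v)-1/v=O(v^{\theta-2})$, uniformly for $v\ge2$ and small $c$. So this ratio tends to $L\in(0,\infty)$ as $v\to\infty$ and $c\to0$. It follows that
$$F^\lambda=\frac1{\zeta v}\sim L|c|^{-1/\beta},\qquad \frac FG=v^{-\theta}\to0 .$$
By (2),
$$k^{-1/\beta}n^{-\theta}F_z(e^{-A/n},e^{-B/k})\to q\theta L\,B^{-1/\beta}A^{-\theta}.$$
By (14) and Vitali's theorem, this convergence holds on $S\times S$. Dominated convergence and Hankel's formula now give $P_{n,k}\sim c_0k^{1/\beta-1}/n$, as required.

**The case $\alpha<0$.** Let $v_c$ be the zero of $D_c$ near $v_*$, and put
$$\mu_c=D_c'(v_c),\qquad \Xi=\big(\zeta\,(-c)^{-1/\beta_c}\big)^{\mu_c}.$$
Since $qv_*^{\theta-1}=1-p/v_*<1$, we have $0<\mu_0=\beta\gamma<\theta-1$.

For real $c<0<\zeta$, (7) says that $\Xi=|\omega_c(v)|^{-\mu_c/\beta_c}$. The logarithmic derivative of the right side is $\mu_c/D_c(v)$, which has residue $1$ at $v_c$. So the right side equals $v_c-v$ times a nonvanishing holomorphic function of $(v,c)$ near $(v_*,0)$. Inverting gives
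$$y(\zeta,c)=v_c^{-\theta}+\Xi\,\Theta(\Xi,c), \tag{15}$$
where $\Theta$ is holomorphic near $(0,0)$ and $\Theta(0,0)=L>0$.

For small $\varepsilon$, consider the connected region
$$\zeta,-c\in S,\qquad |c|<\varepsilon,\qquad |\zeta|<\varepsilon|c|^{1/\beta}.$$
On it, $|\Xi|\asymp(|\zeta||c|^{-1/\beta})^{\operatorname{Re}\mu_c}$ is small. By the identity theorem, (15) holds throughout this region. Outside it we use the boundedness of $y$. On the part of the contours with $|c|<\varepsilon$, we obtain
$$|y-v_c^{-\theta}|\le M\big(|\zeta||c|^{-1/\beta}\big)^{\beta\gamma}\,n^{M|c|}. \tag{16}$$

The part of (12) with $|c|\ge\varepsilon$ contributes $O(e^{-\eta k})$ to $P_{n,k}$. So does the term $v_c^{-\theta}$ on the remaining part. Indeed, this term is holomorphic in $c$, so the $B$-arc can be replaced by the vertical segment joining its ends, where $\operatorname{Re}B\le-\eta k$.

Finally, $n^{M|c|}=e^{o(1)|B|}$ because $k/\log n\to\infty$. Thus (15), (16) and dominated convergence give
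$$P_{n,k}=(1+o(1))\frac{\Gamma(\theta)L}{\Gamma(\gamma)\Gamma(\theta-\beta\gamma)}\,k^{\gamma-1}n^{-\beta\gamma}+O(e^{-\eta k}).$$
The last term is negligible, again because $k/\log n\to\infty$. ∎

## 6. The upper range: proof of Theorem 2(c)

### The moving singularity

Let $\theta'=\min(1,\theta)$. For $\operatorname{Re}c\ge0$, put $J_c(v)=pe^c\int_0^vdx/D_c(x)$, with principal powers. Then
$$J_c'(v)=1+O\big(|e^{-c}|(|v|+|v|^\theta)\big)$$
whenever the error term is small.

Let $|\arg t|\le3\pi/4$. Suppose either that $|t|$ is small, or that $|t|\le4$ and $\operatorname{Re}c$ is large. By Rouché's theorem, $J_c(v)=t$ has a unique solution $V_c(t)$ in the disc $|v-t|<|t|/2$. It is holomorphic in $(t,c)$, and $V_c(t)=t(1+O(|t|^{\theta'}))$.

For real $c>0$, (5) gives $J_c(v)=pe^c\log(\zeta/\zeta_c)$. We claim that
$$\begin{aligned}F(z,e^c)&=\Big(\zeta\,V_c\big(pe^c\log(\zeta/\zeta_c)\big)\Big)^{-\theta}\\&=(pe^c\rho_c)^{-\theta}\Big(1-\frac z{\rho_c}\Big)^{-\theta}\Big(1+O\Big(\Big|\frac{1-z/\rho_c}{\zeta_c}\Big|^{\theta'}\Big)\Big)\end{aligned} \tag{17}$$
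holds uniformly for $z=re^{i\varphi}$ with $|\arg(1-z/\rho_c)|<2\pi/3$, in each of two regions:

- **(I)** $0<b\le\bar b$, $|c-b|<\varepsilon_1b$, $|r-\rho_b|<\varepsilon_2\zeta_b$ and $|\varphi|<\varepsilon_2\zeta_b$. Here $\varepsilon_2$ is small, and then $\varepsilon_1$ is chosen so that $|\rho_c-\rho_b|<\varepsilon_2\zeta_b/4$.
- **(II)** $\operatorname{Re}c$ is large and $|z|\le2|\rho_c|$.

In (I), the series for $F$ converges when $r<\rho_b-\varepsilon_2\zeta_b/2$. The identity holds there by continuation from real parameters. It then extends outwards along rays.

In (II), expanding the integral that defines $\zeta_c$ gives a convergent series with real coefficients,
$$\Lambda(c)=c+\log p+\sum_{j\ge1}a_je^{-jc},\qquad a_1=\frac q{p(1+\theta)}>0. \tag{18}$$
The argument of $V_c$ in (17) is therefore $(1-z/\rho_c)(1+O(|e^{-c}|))$. The resulting function $v$ solves (5) and equals $1$ at $z=0$. The region is star-shaped in $z$, so (17) holds there.

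### Strict convexity

Fix $b>0$ and $r_1\in(0,\rho_b)$. The coefficient of $z$ in $F$ is $\theta(pu+q)$. So, for small $\vartheta$ and all $\varphi$,
$$|F(r_1e^{i\varphi},e^{b+i\vartheta})|\le F(r_1,e^b)-\eta\vartheta^2 .$$
Consider the real solution of the differential equation in (5) with $c=b$ and $v=v_1\in(0,1)$ at $z=r_1$. It reaches $v=0$ at
$$z=1-(1-r_1)\exp\Big(-\int_0^{v_1}\frac{dx}{D_b(x)}\Big),$$
and this point has positive derivative in $v_1$.

By the comparison principle, $F(\cdot,e^{b+i\vartheta})$ is thus holomorphic for $|z|<\rho_b+\eta\vartheta^2$. By (17), it is unbounded at $\rho_{b+i\vartheta}$. Hence $|\rho_{b+i\vartheta}|\ge\rho_b+\eta\vartheta^2$, which gives $\Lambda''(b)>0$. By (8) and (18), $\Lambda'$ increases from $0$ to $1$.

By passing to subsequences, it suffices to prove the asymptotic formula when $b$ is bounded and when $b\to\infty$.

### Bounded $b$

Put $m=n\zeta_b$. By (8) and strict convexity,
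$$k\asymp m/b,\qquad n\Lambda''(b)\asymp m/b^2,\qquad k/n^\beta\asymp m^{1-\beta}.$$
In particular, $m\to\infty$.

Let $\mathcal K_\delta$ be the closed curve $r=\rho_b+\delta(\zeta_b+|\varphi|)$. Any part of it on which $|F|\le M\zeta_b^{-\theta}$ contributes
$$O\big(\zeta_b^{-\theta}n^{-1}\rho_b^{-n}e^{-\eta m}\big)=O\big(g_ne^{n\Lambda(b)-\eta m}\big) \tag{19}$$
to Cauchy's integral for $[z^n]F$.

*Small $\vartheta$.* Apply Lemma 4 with $\varepsilon=\varepsilon_2/2$, and take $\delta$ much smaller than $\varepsilon_2$. Choose $\varepsilon_3<\min(\varepsilon_1,\pi/\bar b)$ so small that, for $c=b+i\vartheta$ with $|\vartheta|\le\varepsilon_3b$,
$$|\rho_c-\rho_b|\le\delta\zeta_b/2,\qquad \operatorname{Re}\Lambda(c)-\Lambda(b)\le-\Lambda''(b)\vartheta^2/4. \tag{20}$$
This is possible because $\Lambda'''(c)=O(\zeta_b/b^3)$.

Remove the wedge $|\arg(1-z/\rho_c)|>5\pi/8$ from the interior of $\mathcal K_\delta$. Round its tip by an arc of radius $|\rho_c|/n$ that leaves $\rho_c$ outside. The resulting notch has diameter $O(\delta\zeta_b)$, so it lies in region (I).

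On the rest of the boundary, $|F|\le M\zeta_b^{-\theta}$. This follows from (17) when $|\varphi|<\varepsilon_2\zeta_b$, and from Lemma 4 otherwise. So (19) applies there.

On the notch, substitute $z=\rho_c(1-A/n)$. Then $A$ runs over a Hankel contour of length $\asymp m$, and the relative error in (17) is $O(|A/m|^{\theta'})$. Hankel's formula gives, uniformly in $|\vartheta|\le\varepsilon_3b$,
$$\mathbb Ee^{cK_n}=(1+o(1))(pe^c\rho_c)^{-\theta}e^{n\Lambda(c)}+O\big(e^{n\Lambda(b)-\eta m}\big). \tag{21}$$

*Remaining $\vartheta$.* For $\varepsilon_3b\le|\vartheta|\le\pi$ we have $|\vartheta|^{1/\beta}\ge\eta\zeta_b$. A second application of Lemma 4 gives a constant $\delta'>0$ for this range. Take
$$c=b+\delta'(|\vartheta|-\varepsilon_3b)+i\vartheta .$$
Then (19) applies to all of $\mathcal K_{\delta'}$, so $\mathbb Ee^{cK_n}=O(e^{n\Lambda(b)-\eta m})$.

*The saddle point.* Along the combined contour in $c$,
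$$P_{n,k}=\frac1{2\pi i}\int\mathbb Ee^{cK_n}\,e^{-kc}\,dc .$$
The outer part and the last term of (21) contribute
$$O\big((b+1/k)\,e^{n\Lambda(b)-kb-\eta m}\big).$$
This is negligible compared with $(b/\sqrt m)\,e^{n\Lambda(b)-kb}$, the order of the claimed answer.

In the main term put $\vartheta=\tau/\sqrt{n\Lambda''(b)}$. Since $n\Lambda'(b)=k$,
$$n\Lambda(c)-kc=n\Lambda(b)-kb-\tau^2/2+O(|\tau|^3/\sqrt m).$$
By (20), dominated convergence applies and gives the stated formula.

### The case $b\to\infty$

Use (17) in region (II), integrating over the circle $|z|=2|\rho_c|$ with the same kind of notch. This gives
$$\mathbb Ee^{cK_n}=(1+o(1))(pe^c\rho_c)^{-\theta}e^{n\Lambda(c)}$$
uniformly for $c=b+i\vartheta$ with $|\vartheta|\le\pi$. By (18), on this whole range,
$$\Lambda'''(c)=O(e^{-b}),\qquad \operatorname{Re}\Lambda(c)-\Lambda(b)\le-\eta e^{-b}\vartheta^2 .$$
Also $n\Lambda''(b)\sim a_1ne^{-b}\sim n-k\to\infty$. The same saddle point computation completes the proof. ∎

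## 7. Proofs of Theorem 1(c) and Corollary 3

Let $T_{n,k}$ denote the right side of the formula in Theorem 2(c), and suppose that $k/n\to0$. The convex function $t\mapsto n\Lambda(t)-kt$ is minimised at $b$. The function $t\mapsto n\Lambda_0(t)-kt$ is minimised at
$$b_0=R(\beta Rk/n)^{\beta/(1-\beta)},$$
and $b\sim b_0$ by (8). With $x=k/n^\beta$, direct calculation gives
$$n\Lambda_0(b_0)-kb_0=-\frac{1-\beta}\beta(\beta Rx)^{\frac1{1-\beta}},\qquad n\Lambda_0''(b_0)=n^{2\beta}\frac{1-\beta}{(\beta R)^2}(\beta Rx)^{\frac{1-2\beta}{1-\beta}} .$$

The difference between the two minima lies between $n(\Lambda-\Lambda_0)(b)$ and $n(\Lambda-\Lambda_0)(b_0)$. By (8), both are asymptotic to
$$\Delta_{n,k}=\frac{\kappa R}{\beta(1-\beta)}\;n\Big(\frac{\beta Rk}n\Big)^{\frac{1+\beta}{1-\beta}}\log\frac nk .$$
Hence, whenever $k/n\to0$,
$$T_{n,k}=(1+o(1))\,n^{-\beta}f_\infty(x)\exp\big((1+o(1))\Delta_{n,k}\big). \tag{22}$$
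Note that $\Delta_{n,k}\to0$ when $x$ is bounded.

**Proof of Theorem 1(c).** Let $x_j\to\infty$. For fixed $j$ and $k=\lfloor x_jn^\beta\rfloor$, Theorem 2(b) and (22) give
$$P_{n,k}/T_{n,k}\to f(x_j)/f_\infty(x_j)\qquad(n\to\infty).$$
Choose $n_j\ge j$ so large that the two sides differ by at most $1/j$ and $k\le n_j/2$. Along this diagonal sequence, the left side tends to $1$ by Theorem 2(c). Thus $f(x_j)\sim f_\infty(x_j)$.

For $x_j\to0$, argue in the same way with Theorem 2(a), choosing $n_j$ so large that also $k\ge\log^2n_j$. ∎

**Proof of Corollary 3.** By passing to subsequences, we may assume that $x$ converges in $[0,\infty]$. In each case, Theorems 1 and 2 and (22) give
$$\log\frac{P_{n,k}}{n^{-\beta}f(k/n^\beta)}=(1+o(1))\Delta_{n,k}+o(1).$$
Since $\kappa\ne0$, the right side tends to $0$ if and only if
$$k^{\frac{1+\beta}{1-\beta}}\,n^{-\frac{2\beta}{1-\beta}}\log(n/k)\to0 .$$
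Both this condition and the one in the corollary force $k\le n^{2\beta/(1+\beta)}$ eventually. In that range $\log(n/k)\asymp\log n$, so the two conditions are equivalent. ∎

## References

[B] E. Baur, On a class of random walks with reinforced memory, *J. Stat. Phys.* 181 (2020), 772–802.

[BKW] C. Banderier, M. Kuba and M. Wallner, Phase transitions of composition schemes: Mittag-Leffler and mixed Poisson distributions, arXiv:2103.03751.

[DHW] C. Desmarais, C. Holmgren and S. Wagner, Broadcasting induced colourings of random recursive trees and preferential attachment trees, arXiv:2110.15050.

[FDP] P. Flajolet, P. Dumas and V. Puyhaubert, Some exactly solvable models of urn process theory, *DMTCS Proceedings* AG (2006), 59–118.

[FGP] P. Flajolet, J. Gabarró and H. Pekari, Analytic urns, *Ann. Probab.* 33 (2005), 1200–1233.

[FS] P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.

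[GLRS] H. Guérin, L. Laulin, K. Raschel and T. Simon, On the limit law of the superdiffusive elephant random walk, arXiv:2409.06836.

[J] S. Janson, Almost sure and moment convergence for triangular Pólya urns, arXiv:2402.01299.

[PZ] Z. Peng and Y. Zhou, Precise deviations for the Ewens–Pitman model, arXiv:2512.12323.
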